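# Mass lumping without extra unknowns: diagonal mass matrices for simplicial finite elements of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard Lagrange, Nédélec, Raviart–Thomas and Brezzi–Douglas–Marini spaces on unstructured simplicial meshes can be mass-lumped in every dimension and for every degree $p$, without enrichment and without loss of order. The lumped mass matrix is positive and diagonal in a locally supported basis. It is spectrally equivalent to the exact mass matrix, uniformly in both $h$ and $p$. The coefficients may be anisotropic and discontinuous. For Maxwell's equations on tetrahedra this gives conforming, explicit, spectrally correct schemes of every order, with error $O((h/p)^s)$ and, on quasi-uniform meshes, time step of order $h/p^2$.

## 1. Introduction

Explicit time stepping requires a mass matrix that is cheap to invert. On tensor-product meshes, Gauss–Lobatto-type quadrature provides one at every order; see [7] for edge elements. On simplices the known conforming elements have been found one degree at a time.

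* **Maxwell's equations on tetrahedra.** The best conforming result we know is of second order, due to Egger and Radu [9], who modified an element of Elmkies and Joly [11]. It adds four unknowns per tetrahedron and has a block-diagonal mass matrix. First-order Yee-like schemes are analysed in [10]. Egger and Radu expected the number of extra unknowns to grow strongly with the order, making discontinuous Galerkin methods preferable.
* **Scalar elements.** Mulder [17] lists elements up to degree 8 or 9 on triangles and degree 4 on tetrahedra [13], and constructs elements of degrees 2 and 3 on the 4-simplex. All those of degree at least two are enriched.
* **Obstructions.** The Gauss–Lobatto rule has no analogue on the triangle [14]. Nor is there an elementwise diagonal mass matrix for $\mathcal P_p$ on triangles that reproduces $\mathcal P_{p-1}$ in general [2].
* **Other spaces.** The dual cell method [6, 19] reaches arbitrary order with different, nonconforming spaces. Its authors describe a general recipe for conforming lumping of arbitrary degree as an open question [19, §3.3]. For splines there are methods based on approximate dual bases [15].

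We give such a recipe, and it needs no enrichment. It avoids the obstructions by changing the basis on patches of simplices.

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polyhedron, divided into finitely many Lipschitz polyhedra $\Omega_j$, the *materials*. Let $\mathcal T$ be a conforming, shape-regular simplicial mesh resolving them. Write $h_K=\operatorname{diam}K$, $h=\max h_K$ and $h_{\min}=\min h_K$. A *face* is a subsimplex of any dimension, including $n$.

Fix $0\le k\le n$. Let $V$ be the space of $k$-forms with $u,du\in L^2$, with or without zero trace on $\partial\Omega$. For $p\ge1$, let $W(K)$ be either the *trimmed* space $\mathcal P_p^-\Lambda^k(K)$ or the *full* space $\mathcal P_p\Lambda^k(K)$ of [3]. Set
$$V_h=\{v\in V: v|_K\in W(K)\text{ for all }K\in\mathcal T\}.$$
For $k=0$ both families are the Lagrange space. For $n=3$ and $k=1$ they are the two Nédélec spaces.

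Let $\varepsilon$ be measurable, symmetric, bounded and uniformly positive definite. Put
$$a(u,v)=\int_\Omega\langle\varepsilon u,v\rangle,\qquad \|u\|^2=a(u,u).$$
A subscript $K$ or $M$ restricts the integral to that set. Unless stated otherwise, constants $c,C>0$ depend only on $n$, the $\Omega_j$, the shape regularity and the bounds on the coefficients. **They do not depend on $h$ or $p$.**

Partition $\mathcal T$ into *patches* $M$, each a union of simplices of one material. For $r$ with $\mathcal P_r\Lambda^k\subset W(K)$, let $Q_M=\mathcal P_r\Lambda^k|_M$ and
$$e(u)^2=\sum_M\min_{q\in Q_M}\|u-q\|_M^2 .$$
If the patches have diameter at most $H$, then for integers $0\le s\le r+1$,
$$e(u)\le C_s\Big(\frac H{r+1}\Big)^s\|u\|_{H^s_{\rm pw}},\qquad \|u\|_{H^s_{\rm pw}}^2=\sum_j\|u\|^2_{H^s(\Omega_j)}. \tag{1}$$
Indeed, extend $u$ from each $\Omega_j$ to $\mathbb R^n$. Each patch lies in the threefold enlargement of a cube from a grid of width $H$. These enlarged cubes have bounded overlap, and Jackson's estimate on them gives (1).

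**Definition.** A *lumping of degree $r$ with constant $C_*$* is an inner product $a_h$ on $V_h$ with the following properties.

* **(L1)** $V_h$ has an $a_h$-orthonormal basis, each member of which is supported in a union of patches having a common point.
* **(L2)** $C_*^{-1}\|v\|^2\le a_h(v,v)\le\|v\|^2$ for all $v\in V_h$.
* **(L3)** $|a(u,v)-a_h(u,v)|\le e(u)\,e(v)$ for all $u,v\in V_h$.

### Results

**Theorem 1.** There are $h_0>0$ and $C$ such that every mesh with $h\le h_0$ has a partition into patches of diameter at most $Ch$ with the following property. For every $p\ge1$, the space $V_h$ has a lumping of degree $p-1$ (degree $p$ for the full family) with $C_*\le C$.

On quasi-uniform meshes these patches contain boundedly many simplices. Theorem 1 follows from part (B) of the next theorem, whose hypotheses are local and also cover graded meshes. The *star* $\omega_z$ is the union of the simplices containing the vertex $z$.

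**Theorem 2.** The space $V_h$ has a lumping of degree $r$ in each of the following cases.

**(A) Vertex stars.** Here $r=p-1$. Each patch $M$ contains the star of a vertex $z\in\Omega$, and $\operatorname{diam}M\le\gamma\operatorname{diam}\omega_z$. For the trimmed family with $k\geq1$, assume also that the oscillation of $\varepsilon$ on $\omega_z$ is below a positive threshold depending on $p$. Then $C_*\le C(p,\gamma)$.

**(B) Uniformity in $p$.** Here $r=p-1$, or $r=p$ for the full family. For each patch there are $x_M$ and $\rho=\rho_M$ such that
$$\mathbb B(x_M,\rho)\subset M\subset\mathbb B(x_M,\gamma\rho),\qquad h_K\le\rho/L\quad(K\subset M),$$
where $\mathbb B$ denotes a ball and $L=L(\gamma)\ge4$ is a suitable constant independent of $p$. Then $C_*\le C(\gamma)$.

**(C) Single simplices.** Each patch is one simplex, and $r<(1-\delta)p$, where $0<\delta<1$ and $\delta p\ge n+1$. Then $C_*\le C(\delta)$.

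For $n=3$ and $k=p=1$, case (A) is a Yee-type scheme with exactly one unknown per edge and a positive diagonal mass matrix. It needs no Delaunay or angle condition beyond shape regularity.

To state the consequences, let $\nu$ be a coefficient on $(k+1)$-forms with the same properties as $\varepsilon$, and put $A(u,v)=\int_\Omega\langle\nu\,du,dv\rangle$. Consider
$$a(\ddot u,v)+A(u,v)=(J,v)\quad(v\in V),\qquad a_h(\ddot u_h,v)+A(u_h,v)=(J,v)\quad(v\in V_h). \tag{2}$$
For $n=3$ and $k=1$ the first problem is Maxwell's system. Let $\Pi$ be the orthogonal projection onto $V_h$ in the norm $\|v\|_V^2=\|v\|^2+A(v,v)$. Take $u_h(0)=\Pi u(0)$ and $\dot u_h(0)=\Pi\dot u(0)$.

**Theorem 3.** Let $a_h$ be a lumping with constant $C_*$.

1. If $u\in C^2([0,T];V)$ and $\eta=u-\Pi u$, then at every time $t\le T$,
$$\|\dot u-\dot u_h\|+A(u-u_h,u-u_h)^{1/2}\le\|\dot\eta\|+\|\eta\|_V+2C_*\int_0^t\big(e(\ddot u)+2\|\ddot\eta\|+\|\eta\|\big).$$
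2. The leapfrog scheme is stable for time steps $\tau\le c\,C_*^{-1/2}h_{\min}/p^2$.
3. Let $\mu_j$ and $\tilde\mu_j$ be the positive eigenvalues of $A$ on $V_h$ relative to $a$ and $a_h$, in increasing order. Let $\epsilon_j$ be the maximum of $e(v)/\|v\|$ on the span of the eigenfunctions for $\mu_1,\dots,\mu_j$. Then
$$1-2C_*\epsilon_j^2\le\mu_j/\tilde\mu_j\le1 .$$

For the Nédélec spaces, projection-based interpolation [16] and scaling give the known bound $\|u-\Pi u\|_V\le C_s(h/p)^s\|u\|_{H^{s+1}_{\rm pw}}$ for $u\in V$ and integers $1\le s\le p$. Theorems 1 and 3 and estimate (1) therefore yield
$$\max_{t\le T}\big(\|\dot u-\dot u_h\|_{L^2}+\|\operatorname{curl}(u-u_h)\|_{L^2}\big)\le C_s(1+T)\Big(\frac hp\Big)^s\|u\|_{C^2([0,T];H^{s+1}_{\rm pw})}.$$
No divergence condition on $u$ is needed.

Whenever the Galerkin eigenpairs converge as $h\to0$ (see [5] for Nédélec elements), we have $\epsilon_j\to0$. Lumping then creates no spurious eigenvalues. If the first $j$ Galerkin eigenfunctions lie within $O(h^p)$ of piecewise smooth exact ones, lumping changes $\mu_j$ by only $O(h^{2p})$.

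## 2. A direct decomposition that is stable uniformly in $p$

**Theorem 4.** For each $K\in\mathcal T$ there are linear maps $u\mapsto u_f$ on $W(K)$, indexed by the faces $f$ of $K$, with the following properties.

* **(D1)** They are complementary projections: $u=\sum_fu_f$ and $(u_f)_{f'}=\delta_{ff'}u_f$. Moreover $\sum_f\|u_f\|_K^2\le C_0\|u\|_K^2$, with $C_0$ independent of $h$ and $p$.
* **(D2)** If $f\not\subset f'$, then $\operatorname{tr}_{f'}u_f=0$. If $f\subset f'$, then $\operatorname{tr}_{f'}u_f$ is a linear function of $\operatorname{tr}_{f'}u$, and this function is the same for all $K\supset f'$.
* **(D3)** If $u$ vanishes at all points of $f$, then $u_f=0$. For the trimmed family it suffices that $\operatorname{tr}_fu=0$.

For scalar functions on triangles and tetrahedra, decompositions of this kind are due to Ainsworth and Jiang [1]. The bubble transform of Falk and Winther [12] gives stable decompositions for all $n$ and $k$, but into overlapping local spaces. We need a direct sum. The idea of averaging pullbacks is taken from their work.

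### Homogeneous coordinates

Identify faces with their vertex sets. For a finite set $I$, let $\Delta_I\subset\mathbb R^I$ be the standard simplex, with coordinates $\lambda_i$. Let $\kappa$ be contraction with the position vector. On $k$-forms whose coefficients are homogeneous of degree $p$,
$$d\kappa+\kappa d=p+k. \tag{3}$$
Let $\mathcal H(I)$ be the space of such polynomial forms on $\mathbb R^I$ that satisfy $\kappa u=0$. These spaces are preserved by pullback under linear maps. For $f\subset I$, the trace $\operatorname{tr}_f$ sets $\lambda_i=d\lambda_i=0$ for $i\notin f$. Note that $\operatorname{tr}_\emptyset=0$.

By (3), $\mathcal H(I)$ is spanned by the forms $\lambda^\alpha\kappa(d\lambda_{i_0}\wedge\dots\wedge d\lambda_{i_k})$ with $|\alpha|=p-1$. Their pullbacks to $\Delta_I$ are products of monomials and Whitney forms, which span $\mathcal P_p^-\Lambda^k(\Delta_I)$ [3, §4].

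At $\lambda\in\Delta_I$, the condition $\kappa u=0$ allows us to replace each argument $\xi$ of $u$ by the tangent vector $\xi-(\sum_i\xi_i)\lambda$. Hence the Euclidean norm $|u|$ of the coefficients is pointwise equivalent to the norm of the pullback, uniformly in $p$. We therefore identify $\mathcal H(I)$ with $\mathcal P_p^-\Lambda^k(\Delta_I)$.

Let $|I|=n+1$, let $\emptyset\ne f\subsetneq I$, and put $m=|I\setminus f|$. Write $f^+=f\cup\{*\}$, and define $\pi:\mathbb R^I\to\mathbb R^{f^+}$ by keeping $\lambda_i$ for $i\in f$ and setting $\lambda_*=\sum_{i\notin f}\lambda_i$. This map pushes Lebesgue measure on $\Delta_I$ forward to a multiple of $\lambda_*^{m-1}d\lambda$. Thus
$$\|\pi^*w\|_{L^2(\Delta_I)}\le C\|w\|_*,\qquad\text{where}\quad\|w\|_*^2=\int_{\Delta_{f^+}}|w|^2\lambda_*^{m-1}\,d\lambda .$$

**Lemma 5.** Let $u\in\mathcal H(I)$ satisfy $\operatorname{tr}_{f\setminus j}u=0$ for all $j\in f$. Then there is $w\in\mathcal H(f^+)$ with $\|w\|_*\le C\|u\|_{L^2(\Delta_I)}$ and
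$$\operatorname{tr}_fw=\operatorname{tr}_fu,\qquad \operatorname{tr}_{f^+\setminus j}w=0\quad(j\in f). \tag{4}$$

*Proof.* Average the pullbacks of $u$ under the maps $(\lambda_f,\lambda_*)\mapsto(\lambda_f,\lambda_*y)$ over $y\in\Delta_{I\setminus f}$. The result $w_0\in\mathcal H(f^+)$ has the same trace on $f$ as $u$. Jensen's inequality and a change of variables give $\|w_0\|_*\le C\|u\|_{L^2(\Delta_I)}$.

We now remove the unwanted traces one at a time. Fix $j\in f$, and let $w\in\mathcal H(f^+)$ satisfy $\operatorname{tr}_fw=\operatorname{tr}_fu$. Write points as $(\lambda',\lambda_j,\lambda_*)$ and put $\sigma=\lambda_j+\lambda_*$. Define linear maps
$$\Phi_t(\lambda)=(\lambda',\sigma-t\lambda_*,t\lambda_*),\qquad \Psi_t(\lambda)=(\lambda',\sigma-t\sigma,t\sigma),$$
and forms
$$w_\Phi=m\int_0^1t^{m-1}\Phi_t^*w\,dt,\qquad w_\Psi=m\int_0^1t^{m-1}\Psi_t^*w\,dt .$$
The form $w_\Psi$ involves only the variables $(\lambda',\sigma)$. Setting $\sigma=d\sigma=0$ in it gives $\operatorname{tr}_{f\setminus j}w=0$. Hence
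$$w_\Psi=\sigma\alpha_1+d\sigma\wedge\alpha_2,$$
where $\alpha_1,\alpha_2$ are homogeneous polynomial forms in $(\lambda',\sigma)$ that contain no $d\sigma$. Set
$$T_jw=w_\Phi-(\lambda_*\alpha_1+d\lambda_*\wedge\alpha_2).$$

*The space is preserved.* We have
$$0=\kappa w_\Psi=\sigma(\kappa\alpha_1+\alpha_2)-d\sigma\wedge\kappa\alpha_2 .$$
So $\kappa\alpha_1+\alpha_2=0$ and $\kappa\alpha_2=0$. The same computation with $\lambda_*$ in place of $\sigma$ shows that $\kappa(\lambda_*\alpha_1+d\lambda_*\wedge\alpha_2)=0$. Thus $T_jw\in\mathcal H(f^+)$.

*Traces.* On $\{\lambda_*=0\}$ each $\Phi_t$ is the identity, so $\operatorname{tr}_fT_jw=\operatorname{tr}_fw$. On $\{\lambda_j=0\}$ we have $\sigma=\lambda_*$ and $\Phi_t=\Psi_t$, so $T_jw$ has zero trace there. Suppose $w$ has zero trace on $\{\lambda_i=0\}$ for some $i\in f\setminus j$. Both maps preserve this hyperplane, so $w_\Phi$, $w_\Psi$, $\alpha_1$, $\alpha_2$ and $T_jw$ have zero trace on it as well.

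*Boundedness.* Fix $\lambda'$. This determines $\sigma$ and a segment of $\Delta_{f^+}$, parametrised by $x=\lambda_*\in[0,\sigma]$. On this segment,
$$|w_\Phi(x)|\le \frac C{x^m}\int_0^x|w(\xi)|\,d(\xi^m),$$
$$|\lambda_*\alpha_1+d\lambda_*\wedge\alpha_2|\le|w_\Psi|\le \frac C{\sigma^m}\int_0^\sigma|w(\xi)|\,d(\xi^m).$$
Apply Hardy's inequality in the variable $x^m$ to the first bound and Jensen's inequality to the second. Integrating over $\lambda'$ gives $\|T_jw\|_*\le C\|w\|_*$, with $C$ independent of $p$.

Applying all the $T_j$, $j\in f$, successively to $w_0$ proves the lemma. ∎

### Proof of Theorem 4

Consider first the trimmed family, and let $I$ be the vertex set of $K$. Let $t\in\mathcal H(f)$ have zero trace on all proper faces of $f$. Among the $w\in\mathcal H(f^+)$ with $\operatorname{tr}_fw=t$ and the zero traces in (4), choose the one of least norm $\|w\|_*$. The admissible set is nonempty, since it contains $t$ regarded as a form on $\mathbb R^{f^+}$. Put $E_ft=\pi^*w$. For $f=I$, let $E_f$ be the identity.

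The minimiser $w$ is linear in $t$ and does not depend on $K$. Therefore $\operatorname{tr}_{f'}E_ft$ vanishes if $f\not\subset f'$, and is independent of $K$ if $f\subset f'$.

Define, by induction on the dimension of $f$,
$$u_f=E_f\operatorname{tr}_f\Big(u-\sum_{f'\subsetneq f}u_{f'}\Big).$$
The induction gives $\operatorname{tr}_f\big(u-\sum_{f'\subset f}u_{f'}\big)=0$. Together with the vanishing traces of the $E_{f'}$, this shows that the bracket has zero trace on every proper face of $f$. So the definition is legitimate, and the case $f=I$ gives $u=\sum_fu_f$.

Properties (D2) and (D3) follow by the same induction. If $u=E_ft$, the recursion returns $u_f=u$ and zero for all other faces, so the maps are complementary projections. Lemma 5, minimality and scaling give
$$\|u_f\|_K\le C\Big\|u-\sum_{f'\subsetneq f}u_{f'}\Big\|_K .$$
There are fewer than $2^{n+1}$ faces, so (D1) follows.

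For the full family, apply the maps for $k=0$ to each Cartesian component. They commute with evaluation on constant vectors, in particular on vectors tangent to a face. Hence (D1)–(D3) follow from the scalar case. ∎

For a piecewise polynomial form $v$ with pieces in $W(K)$, define $v_f$ simplex by simplex, with $v_f=0$ on simplices not containing $f$. By (D2), $v\in V_h$ implies $v_f\in V_h$, including the boundary condition. Thus
$$V_h=\bigoplus_fV_f,\qquad V_f=\{v_f:v\in V_h\}.$$

## 3. The lumped inner product

Call a face *inner to $M$* if all simplices containing it belong to $M$. Let $\mathcal S$ be the set of faces that are inner to no patch, and put
$$B_M=\bigoplus_{f\text{ inner to }M}V_f .$$
The only hypothesis needed is that $B_M$ detects polynomials: for some $0<\beta\le1$,
$$\sup_{0\ne b\in B_M}\frac{a_M(q,b)}{\|b\|_M}\ge\beta\|q\|_M\qquad(q\in Q_M). \tag{5}$$

**Proposition 6.** If (5) holds on every patch, then $V_h$ has a lumping of degree $r$ with $C_*=(2^{n+4}C_0+1)\beta^{-2}$.

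*Proof.* **Construction.** On the broken space $X_M=\prod_{K\subset M}W(K)$ define
$$s_M(u,v)=\frac1{2C_0}\sum_{f\in\mathcal S}a_M(u_f,v_f),\qquad g_M=a_M-s_M .$$
By (D1), $\frac12\|u\|_M^2\le g_M(u,u)\le\|u\|_M^2$. So $g_M$ is an inner product; write $\|\cdot\|_g$ for its norm. Also, $s_M(b,\cdot)=0$ for $b\in B_M$.

Let $B_M^0$ consist of the elements of $B_M$ that are $a_M$-orthogonal to $Q_M$, and put $Y_M=Q_M\oplus B_M^0$. Let $R_M$ be the $g_M$-orthogonal projection of $X_M$ onto $Y_M$. Define
$$\boxed{\,a_h(u,v)=\sum_M\big[s_M(u,v)+g_M(R_Mu,R_Mv)\big].\,} \tag{6}$$

**Accuracy.** By orthogonality,
$$a(u,v)-a_h(u,v)=\sum_Mg_M(u-R_Mu,\,v-R_Mv).$$
This gives the upper bound in (L2). Since $\|u-R_Mu\|_g\le\|u-q\|_M$ for all $q\in Q_M$, the Cauchy–Schwarz inequality gives (L3).

**The map $R_M:B_M\to Y_M$ is bijective.** Let $P_B,P_Q,P_Y$ be the $a_M$-orthogonal projections onto $B_M,Q_M,Y_M$. Condition (5) says that $\|P_Bq\|_M\ge\beta\|q\|_M$. There is an orthogonal splitting $B_M=B_M^0\oplus P_BQ_M$, so $\dim B_M=\dim Y_M$.

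Write $b\in B_M$ as $b_0+b_1$, with $b_0\in B_M^0$ and $b_1=P_Bq$. If $q\neq0$, then
$$\|P_Qb_1\|_M\ge \frac{a_M(b_1,q)}{\|q\|_M}=\frac{\|b_1\|_M^2}{\|q\|_M}\ge\beta\|b_1\|_M .$$
As $P_Yb=b_0+P_Qb_1$ is an orthogonal sum, $\|P_Yb\|_M\ge\beta\|b\|_M$. Using $g_M(b,\cdot)=a_M(b,\cdot)$, we obtain
$$\|R_Mb\|_g=\sup_{0\ne y\in Y_M}\frac{a_M(b,y)}{\|y\|_g}\ge\|P_Yb\|_M\ge\beta\|b\|_M. \tag{7}$$
Thus the map is injective, and hence bijective.

**Stability.** Let $v\in V_h$. On $M$ write $v=t+b$, with $t=\sum_{f\in\mathcal S}v_f$ and $b\in B_M$. Each simplex has fewer than $2^{n+1}$ faces, so
$$\|t\|_M^2\le2^{n+2}C_0\,s_M(v,v).$$
By (7), $\beta\|b\|_M\le\|R_Mv\|_g+\|t\|_M$. Therefore
$$\|v\|_M^2\le\beta^{-2}\big(2\|t\|_M+\|R_Mv\|_g\big)^2\le C_*\big(s_M(v,v)+\|R_Mv\|_g^2\big).$$
Summing over $M$ completes the proof of (L2).

**A local orthonormal basis.** For $f\in\mathcal S$ and $t\in V_f$, set
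$$\tilde t=t-\sum_M(R_M|_{B_M})^{-1}R_M(t|_M)\in V_h .$$
This function is supported in the patches that contain $f$. It satisfies $R_M\tilde t=0$ for every $M$, and $\tilde t_{f'}=\delta_{ff'}t$ for $f'\in\mathcal S$. Hence (6) gives
$$a_h(\tilde t,v)=\frac1{2C_0}\,a(t,v_f)\qquad(v\in V_h).$$
With $\tilde V_f=\{\tilde t:t\in V_f\}$, it follows that
$$V_h=\bigoplus_{f\in\mathcal S}\tilde V_f\ \oplus\ \bigoplus_MB_M$$
is an $a_h$-orthogonal decomposition. Choosing an orthonormal basis in each summand proves (L1). ∎

## 4. Proof of Theorems 1 and 2

For Theorem 2 it remains to verify (5) in each case.

### Case (A)

In this case constants may depend on $p$ and $\gamma$. Place $z$ at the origin, write $\omega=\omega_z$, and let $\lambda$ be the hat function of $z$. Let $q\in\mathcal P_{p-1}\Lambda^k$. Equivalence of norms on polynomials and scaling give
$$a(q,\lambda q)\ge c\|q\|_\omega^2,\qquad \|q\|_M\le C\|q\|_\omega. \tag{8}$$
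All faces containing $z$ are inner to $M$. For the full family, (D3) therefore gives $\lambda q\in B_M$, and (5) follows.

For the trimmed family with $k\ge1$, the form $\lambda q$ need not lie in $V_h$. We correct it by an exact form. Let $\kappa$ now denote contraction with $x\in\mathbb R^n$. Let $P_\lambda$ be the orthogonal projection onto $\mathcal P_{p-1}\Lambda^{k-1}$ for the inner product $\int_\omega\lambda\langle\cdot,\cdot\rangle$. Put
$$w=\frac{\kappa q-P_\lambda\kappa q}{p+k},\qquad b=\lambda q-d(\lambda w).$$
The form $b$ has single-valued traces, and these vanish on all faces not containing $z$.

On a simplex $K\ni z$, write $\lambda=1+\ell$ with $\ell$ linear. Let $\hat q$ be the homogeneous part of $q$ of degree $p-1$. The form $b|_K$ has degree at most $p$, and its homogeneous part of degree $p$ is
$$\ell\hat q-\frac{d(\ell\,\kappa\hat q)}{p+k}.$$
Since $\kappa(\ell\,\kappa\hat q)=0$, identity (3) gives $\kappa d(\ell\,\kappa\hat q)=(p+k)\,\ell\,\kappa\hat q$. So $\kappa$ annihilates this homogeneous part, which means that $b|_K\in\mathcal P_p^-\Lambda^k(K)$. By (D3), $b\in B_M$.

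Scaling gives $\|d(\lambda w)\|\le C\|q\|_\omega$, and so $\|b\|\le C\|q\|_\omega$. Let $\bar\varepsilon$ be the mean of $\varepsilon$ on $\omega$, and let $d^*$ be the formal adjoint of $d$. Since $d^*(\bar\varepsilon q)\in\mathcal P_{p-1}\Lambda^{k-1}$, the definition of $w$ gives
$$\int_\omega\langle\bar\varepsilon q,d(\lambda w)\rangle=\int_\omega\lambda\langle d^*(\bar\varepsilon q),w\rangle=0 .$$
Hence $a(q,b)\ge(c-C\operatorname{osc}_\omega\varepsilon)\|q\|_\omega^2$. With (8), this proves (5).

### Case (C)

This case follows at once from the next lemma, which is also used in case (B).

**Lemma 7.** Let $0<\delta<1$ and $\delta p\ge n+1$. On each simplex $K$ there is a polynomial $\chi$ with $0\le\chi\le1$ and $\chi|_{\partial K}=0$ such that every polynomial $k$-form $q$ of degree less than $(1-\delta)p$ satisfies
$$\chi q\in W(K),\qquad a_K(q,\chi q)\ge c\,\delta^{2n+2}\|q\|_K^2 .$$

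*Proof.* Let $N=\lfloor\delta p/(n+1)\rfloor$, so that $N\ge\delta p/(2n+2)$. Define a polynomial $\phi$ of degree $N$ by
$$\phi(x)=\frac1N\sum_{j=1}^N\sin^2(j\vartheta),\qquad x=\sin^2\vartheta,\quad0\le\vartheta\le\pi/2 .$$
Then $\phi(0)=0$ and $0\le\phi\le1$ on $[0,1]$.

If $N\vartheta\le\pi/2$, the inequality $\sin(j\vartheta)\ge2j\vartheta/\pi$ gives $\phi(x)\ge N^2x/8$. Otherwise
$$\sum_{j=1}^N\cos(2j\vartheta)\le\frac1{2\sin\vartheta}\le \frac N2,$$
so $\phi(x)\ge1/4$. In both cases $\phi(x)\ge\frac18\min(1,N^2x)$.

Set $\chi=\prod_{i=0}^n\phi(\lambda_i)$. Its degree is at most $\delta p$, so $\chi q\in\mathcal P_{p-1}\Lambda^k\subset W(K)$.

For a facet $F$ of a simplex $S$, polynomials of degree at most $p$ satisfy $\|q\|^2_{L^2(F)}\le Cp^2\frac{|F|}{|S|}\|q\|^2_{L^2(S)}$ [18]. Apply this with $S=K\cap\{\lambda_i\ge t\}$ and $F=K\cap\{\lambda_i=t\}$, and integrate over $0<t<c_1p^{-2}$. For small $c_1=c_1(n)$, it follows that the set $\{\min_i\lambda_i\ge c_1p^{-2}\}$ carries at least half of $\int_K|q|^2$. On that set $\chi\ge c\,\delta^{2n+2}$. ∎

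### Case (B)

The idea is that a polynomial of degree $p$ on the patch is, on each simplex, exponentially close to a polynomial of substantially lower degree.

**Large $p$.** Let $q$ be a scalar polynomial of degree at most $p$ with $|q|\le1$ on $\mathbb B(x_M,\rho)$. Take $x\in\mathbb B(x_M,\rho/4)$ and a unit vector $y$. The polynomial $\zeta\mapsto q(x+\frac34\rho\zeta y)$ is bounded by $1$ on $[-1,1]$. By Bernstein's growth lemma it is bounded by $(1+\sqrt2)^p$ on the complex unit disc. Cauchy's estimate gives
$$\frac{|\partial_y^jq(x)|}{j!}\le(1+\sqrt2)^p\Big(\frac4{3\rho}\Big)^j .$$
The polynomial $\partial_y^jq$ has degree at most $p-j$. By Chebyshev's growth bound along lines through $x_M$, the same estimate holds on $\mathbb B(x_M,\gamma\rho)$ with an extra factor $(8\gamma)^{p-j}$.

Expand $q$ about a point of a simplex $K\subset M$. Since $h_K\le\rho/4$, the Taylor term of order $j$ is bounded on $K$ by
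$$(1+\sqrt2)^p\,3^{-j}(8\gamma)^{p-j}=\Big(\frac{1+\sqrt2}3\Big)^p(24\gamma)^{p-j}.$$
Define $\delta\in(0,1)$ by $(24\gamma)^\delta=1.1$. For $j\ge(1-\delta)p$ this bound is at most $0.9^p$.

Now let $q\in Q_M$. On each $K\subset M$, let $\tilde q$ be the sum of its Taylor terms of order less than $(1-\delta)p$. Apply the preceding estimate to each component. Nikolskii's inequality bounds the maximum of $|q|$ on $\mathbb B(x_M,\rho)$ by $Cp^n\rho^{-n/2}\|q\|_M$. Since $|M|\le C(\gamma\rho)^n$, we obtain
$$\|q-\tilde q\|_M\le\theta_p\|q\|_M,\qquad\theta_p=C(\gamma)\,p^{n+1}\,0.9^p .$$

Suppose $\delta p\ge n+1$, and put $b=\chi\tilde q$ on each simplex of $M$. By Lemma 7 and (D3), $b\in B_M$ and $\|b\|_M\le\|\tilde q\|_M$. With $c_2=c\,\delta^{2n+2}$,
$$a_M(q,b)\ge c_2\|\tilde q\|_M^2-\theta_p\|q\|_M\|\tilde q\|_M\ge\big(c_2(1-\theta_p)-\theta_p\big)\|q\|_M\|\tilde q\|_M .$$
Since $\theta_p\to0$, condition (5) holds with $\beta=c_2/2$ for all $p\ge p_0(\gamma)$. The threshold $p_0$ does not depend on $L\ge4$.

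**Degrees $p<p_0$.** Choose a smooth function $0\le\psi\le1$, supported in $\mathbb B(x_M,\rho/2)$ and equal to one on $\mathbb B(x_M,\rho/4)$, with $|\nabla\psi|\le C/\rho$. Let $b$ be the canonical interpolant of $\psi q$ in the Whitney space $\mathcal P_1^-\Lambda^k$, which is contained in both families.

Every simplex on which $b\ne0$ lies in the interior of $M$, so $b\in B_M$. Equivalence of norms on $\mathcal P_{p_0}$ and the first-order interpolation estimate give
$$a_M(q,\psi q)\ge c(\gamma)\|q\|_M^2,\qquad\|b-\psi q\|_M\le C(\gamma)L^{-1}\|q\|_M .$$
Choosing $L=L(\gamma)$ large enough proves (5) for these degrees too. This completes the proof of Theorem 2. ∎

### Proof of Theorem 1

Since the $\Omega_j$ are Lipschitz, there are $\rho_0>0$ and $C_1$ with the following property. For $x\in\overline{\Omega}_j$ and $\rho\le\rho_0$, the set $\mathbb B(x,C_1\rho)\cap\Omega_j$ contains a ball of radius $2\rho$. Put
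$$\gamma=C_1+3,\qquad L=L(\gamma),\qquad h_0=\rho_0/L,\qquad\rho=Lh .$$
In each $\Omega_j$ choose a maximal family of disjoint open balls of radius $2\rho$. Every point of $\Omega_j$ is then within $(C_1+2)\rho$ of a centre. Assign each simplex of $\Omega_j$ to a centre in $\Omega_j$ nearest to its barycentre.

The patch $M$ with centre $x_M$ lies in $\mathbb B(x_M,\gamma\rho)$. A simplex meeting $\mathbb B(x_M,\rho)$ has its barycentre within $5\rho/4$ of $x_M$, while distinct centres are at least $4\rho$ apart. That simplex therefore belongs to $M$, so $\mathbb B(x_M,\rho)\subset M$. Theorem 2(B) applies. ∎

**Graded meshes.** The simplices of any shape-regular mesh become patches of type (B) after a fixed number of uniform refinements.

For type (A), suppose every simplex is within a bounded number of mesh layers of a vertex interior to its material. Choose a maximal set of pairwise nonadjacent such vertices. Their stars share no simplex. Attach each remaining simplex to a star of the same material that is nearest in the number of layers. In both constructions $\gamma$ and the number of simplices per patch are bounded.

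## 5. Proof of Theorem 3

**Part 1.** Let $\xi=\Pi u-u_h$. For $v\in V_h$ we have $A(\eta,v)=-a(\eta,v)$, so (2) gives
$$a_h(\ddot\xi,v)+A(\xi,v)=(a_h-a)(\Pi\ddot u,v)+a(\eta-\ddot\eta,v).$$
Since $e(\Pi\ddot u)\le e(\ddot u)+\|\ddot\eta\|$ and $e(v)\le\|v\|$, property (L3) bounds the right side by $D\|v\|$, where $D=e(\ddot u)+2\|\ddot\eta\|+\|\eta\|$.

Take $v=\dot\xi$ and put $\mathcal E^2=a_h(\dot\xi,\dot\xi)+A(\xi,\xi)$. By (L2),
$$\tfrac12\tfrac d{dt}\mathcal E^2\le C_*^{1/2}D\,\mathcal E .$$
As $\mathcal E(0)=0$, it follows that $\mathcal E(t)\le C_*^{1/2}\int_0^tD$. Finally, $\|\dot\xi\|+A(\xi,\xi)^{1/2}\le2C_*^{1/2}\mathcal E$, and the triangle inequality gives the claim.

**Part 2.** The $L^2$ Markov inequality and (L2) give
$$A(v,v)\le CC_*\,p^4h_{\min}^{-2}\,a_h(v,v)\qquad(v\in V_h).$$
Leapfrog is stable when $\tau^2\max_j\tilde\mu_j<4$, which proves the claim.

**Part 3.** Let $Z$ be the kernel of $A$ in $V_h$, and let $Z^\perp$ be its $a$-orthogonal complement. The $\mu_j$ are the eigenvalues of $A$ on $Z^\perp$ relative to $a$. The $\tilde\mu_j$ are its eigenvalues on $Z^\perp$ relative to the quadratic form
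$$\bar a(v)=\min_{z\in Z}a_h(v+z,v+z)=a_h(v,v)-\sup_{z\in Z,\ a_h(z,z)\le1}a_h(v,z)^2 .$$
For $v\in Z^\perp$ and $z\in Z$, property (L3) gives $|a_h(v,z)|\le e(v)\|z\|$. Together with (L2) and (L3), this yields
$$\|v\|^2-(1+C_*)e(v)^2\le\bar a(v)\le\|v\|^2 .$$
The upper bound gives $\tilde\mu_j\ge\mu_j$. For the other inequality, use
$$\frac1{\tilde\mu_j}=\max_{U\subset Z^\perp,\ \dim U=j}\ \min_{0\ne v\in U}\frac{\bar a(v)}{A(v,v)},$$
and take for $U$ the span of the first $j$ Galerkin eigenfunctions. Since $C_*\ge1$, this gives $1/\tilde\mu_j\ge(1-2C_*\epsilon_j^2)/\mu_j$. ∎

## 6. Elementwise versions

If interior bubbles are allowed, full order can be reached without patches. In this section $\varepsilon$ is constant on each simplex, and constants may depend on $p$.

**Proposition 8.** Enlarge the trimmed space on each simplex by the zero-trace forms $\mathring{\mathcal P}^-_{p+n-k}\Lambda^k(K)$. On every shape-regular mesh, the enlarged space has a lumping of degree $p-1$ whose patches are single simplices. For Nédélec elements on tetrahedra this adds $3p^2$ unknowns per element, a relative overhead of $O(1/p)$.

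*Proof.* Keep the ranges of the projections in Theorem 4 for $f\ne K$, and use the enlarged bubble space for $f=K$. For fixed $p$, (D1) follows by scaling, and (D2) is unchanged.

The pairing $\int_Kb\wedge w$ between $\mathring{\mathcal P}^-_{p+n-k}\Lambda^k(K)$ and $\mathcal P_{p-1}\Lambda^{n-k}(K)$ is nondegenerate [3, §4]. Taking $w=\star\varepsilon q$ and scaling gives (5), so the proof of Proposition 6 applies. For $n=3$ and $k=1$, the number of interior unknowns rises from $p(p-1)(p-2)/2$ to $p(p+1)(p+2)/2$. ∎

Lumping by nodal quadrature, as in [9, 11, 13], is also possible at every order.

**Proposition 9.** For all $n$ and $p$ there are a polynomial space $S$ on $K$ and a quadrature rule with positive weights such that:

* $S$ is the sum of $\mathcal P_p$ and a space of polynomials vanishing on $\partial K$;
* the nodes are unisolvent for $S$, and the boundary nodes are the Lagrange points of degree $p$ on $\partial K$;
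* the rule is exact on $\mathcal P_p\cdot S$.

*Proof.* In the dual of $\mathcal P_{2p}$, consider the convex cone generated by evaluations at interior points of $K$. The functional $\int_K$ lies in its interior. Otherwise, separation would give a nonzero polynomial $q\ge0$ on $K$ with $\int_Kq\le0$.

Let $X_0$ be the set of Lagrange points of degree $p$. For small $t>0$, the functional $q\mapsto\int_Kq-t\sum_{x\in X_0}q(x)$ still lies in the cone. This gives a rule exact on $\mathcal P_{2p}$, with weights $w_x>0$ and nodes $X\supset X_0$, where all nodes in $X\setminus X_0$ are interior.

Evaluations at the interior nodes and moments against a basis of $\mathcal P_p$ are linearly independent on the polynomials divisible by $\lambda_0\cdots\lambda_n$. Indeed, by the Weierstrass theorem a vanishing combination is the zero measure on the interior of $K$. So for each $y\in X\setminus X_0$ there is such a polynomial $\varphi_y$ with
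$$\varphi_y(x)=\delta_{xy}\quad(x\in X),\qquad\int_K\varphi_yq=w_yq(y)\quad(q\in\mathcal P_p).$$
The space $S=\mathcal P_p\oplus\operatorname{span}\{\varphi_y\}$ has all three properties. ∎

Transport this element affinely from a reference simplex, and take the $k$-forms in $V$ whose components lie piecewise in $S$. Their traces have degree $p$, so conformity couples only values at the same node. The quadrature mass matrix therefore has one positive definite block per node.

Scaling and exactness give $a_h\simeq a$ and $|a(u,v)-a_h(u,v)|\le Ce(u)e(v)$, with $r=p$ and single-simplex patches. The proof of Theorem 3(1) then applies with different constants. For $n=3$ and $k=1$, this is a scheme of Elmkies–Joly–Egger–Radu type of every order.

## 7. Cost and scope

Let $G$ be the matrix expressing the basis of (L1) in a standard finite element basis. In the standard basis, the inverse of the lumped mass matrix is $GG^{\mathsf T}$, and the stiffness matrix is unchanged. If the patches contain boundedly many simplices, then $G$ is computed by independent local solves and has $O(p^{2n})$ nonzero entries per simplex. A time step then costs $O(p^{2n})$ operations per simplex, the same order as applying dense element stiffness matrices.

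The inner product (6) is not a quadrature rule, and its orthonormal basis depends on the mesh and on $\varepsilon$. We have not optimised the constants, the error bounds grow with the patch diameter, and we report no numerical experiments. We do not know whether the smallest patches, those of Theorem 2(A), already give constants independent of $p$.
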